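# A short proof of the deviation bounds for the distance to the empirical measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Topological Data Analysis, the distance to a measure (DTM) replaces the usual distance function when the data contain outliers. Chazal, Massart and Michel bounded the error of its empirical version, in probability and in expectation, in terms of the modulus of continuity of a quantile function. We give a short, self-contained proof of their theorem. An identity for translates of the quantile function bounds the error by an increasing function of one distribution-free random variable, and every assertion follows from this bound and the tail of that variable. The sums of exponentials in the original bounds become maxima. One constant in the original statement, for masses at least $1/2$, is incorrect. We give a counterexample and prove that bound with the constant which the original argument supports.

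## 1 Introduction and motivation

Many methods of geometric inference read the shape of a point cloud from the sublevel sets of its distance function, which a single outlier can change completely. To remedy this, Chazal, Cohen-Steiner and Mérigot (2011) introduced the distance to a measure. For a probability measure $P$ on $\mathbb R^d$, a mass $m\in(0,1]$ and a power $r\ge1$, it is given by
$$
d_{P,m,r}^r(x)=\frac1m\int_0^m\delta_{P,u}^r(x)\,du,\qquad \delta_{P,u}(x)=\inf\{t>0:\ P(\bar B(x,t))\ge u\}.
$$
Let $F_x$ be the distribution function of $\|x-X\|^r$, where $X$ has law $P$. Since $P(\bar B(x,t))=F_x(t^r)$, the integrand is the quantile function $Q(u):=F_x^{-1}(u)$.

Let $P_n$ be the empirical measure of an i.i.d. sample $X_1,\dots,X_n$ from $P$, and let $m=k/n$ with $k\in\{1,\dots,n\}$. Then $d^r_{P_n,m,r}(x)$ is the average of the $k$ smallest values of $\|x-X_i\|^r$. We study the error
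$$
\Delta:=d^r_{P_n,m,r}(x)-d^r_{P,m,r}(x).
$$

The main theorem of Chazal, Massart and Michel (2016, Theorem 1) gives exponential deviation bounds for $\Delta$. It also gives the rate $\omega(k/n)/\sqrt k$ in expectation, where $\omega$ bounds the modulus of continuity of $Q$. Their proof rewrites $\Delta$ in terms of distribution functions and separates a main term from a remainder. The remainder is bounded by a product, which is split again using a tuning parameter. Four inequalities for empirical and quantile processes are then applied to the pieces, differently for $k<n/2$ and $k\ge n/2$. Finally, the tails are integrated term by term and the parameters are balanced. A similar decomposition is used by Kolla et al. (2018) for the conditional value at risk, which is the same functional up to a sign.

Our proof does not decompose $\Delta$. Let $\varepsilon$ be the largest deviation from the identity of the uniform empirical quantile function on $(0,m]$. We show in a few lines that
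$$
|\Delta|\le\frac{\varepsilon\wedge m}{m}\,\big[Q(m+\varepsilon)-Q(0)\big].\tag{1}
$$
It then only remains to bound the tail of $\varepsilon$. Chazal, Massart and Michel (2016, Remark 5) set the quantile process aside because it gave them only the slower rate $\omega(\sqrt k/n)$. That loss comes from applying the modulus of continuity under the integral. If one integrates first, a translation of $Q$ by $\varepsilon$ only contributes at the two ends of $[0,m]$. This produces the factor $\varepsilon/m$, which is of order $1/\sqrt k$.

Both steps have precedents. Passing a confidence band through a monotone functional goes back to Anderson (1969) for the mean. It is used for risk measures by Thomas and Learned-Miller (2019) and Liang and Luo (2023), and with local bands by Maillard (2020). For the DTM, Gu, Akoglu and Rinaldo (2019) enclose empirical quantiles between translated true quantiles, and then apply a Lipschitz condition level by level. Tail bounds of the kind we need for $\varepsilon$ are classical (Shorack and Wellner, 2009, Chapter 11). We derive ours from the martingale of Reeve (2024), who obtains sharper bounds by a longer argument. Our contribution is the reduction of the whole theorem to (1), together with explicit choices of the martingale parameter that keep the tail estimate short.

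Section 2 states the theorem and compares it with the original one. The proofs are in Appendix A, and Appendix B treats the tail of $\varepsilon$. The only probabilistic tools used for the theorem are Doob's maximal inequality and Hoeffding's lemma.

*Notation.* We write $\wedge$ for the minimum and $\vee$ for the maximum. The values $Q(0)$ and $Q(1)$ are the endpoints of the support of $\|x-X\|^r$. We set $Q(u)=Q(0)$ for $u<0$ and $Q(u)=Q(1)$ for $u>1$. By convention, $\exp(-s/0)=0$ for $s>0$.

## 2 Main results

Fix $x\in\mathbb R^d$ and $r\ge1$. Let $\omega:[0,1]\to\mathbb R^+$ be an increasing continuous function such that
$$
|Q(u)-Q(u')|\le\omega(|u-u'|)\qquad\text{for all }u,u'\in[0,1].\tag{2}
$$
This forces $P$ to have compact support. We allow $\omega(0)>0$, so $Q$ may have jumps. Put $\omega^{-1}(b)=\inf\{u\in[0,1]:\omega(u)>b\}$, with $\inf\emptyset=1$. This is the inverse of $\omega$, extended by $0$ below $\omega(0)$ and by $1$ above $\omega(1)$. Throughout,
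$$
m=\frac kn,\qquad a=Q(m)-Q(0).
$$

### 2.1 Deviation and expectation bounds for the distance to the empirical measure

**Theorem 1.** *Assume (2).*

1. *Let $\lambda>0$. If $k<n/2$, put $w_1=\omega(2\sqrt k/n)$ and $b_1=k^{1/4}\sqrt{\lambda w_1/2}$. Then*
$$
\frac{\mathbb P(|\Delta|\ge\lambda)}2\le\max\Big\{e^{-\frac{k\lambda^2}{16a^2}},\ e^{-\frac{n^2}{4k}[\omega^{-1}(b_1)]^2},\ e^{-\frac{3n}8\omega^{-1}(b_1)},\ e^{-\frac{\sqrt k\,\lambda}{8w_1}}\Big\}.\tag{3}
$$
*If $k\ge n/2$, put $w_2=\omega(1/\sqrt n)$ and $b_2=\sqrt{k\lambda w_2/(2\sqrt n)}$. Then*
$$
\frac{\mathbb P(|\Delta|\ge\lambda)}2\le\max\Big\{e^{-\frac{nm^2\lambda^2}{2a^2}},\ e^{-2n[\omega^{-1}(b_2)]^2},\ e^{-\frac{k\lambda}{\sqrt n\,w_2}}\Big\}.\tag{4}
$$
*For every $k$, the probability is zero when $\lambda>\omega(1)$.*

2. *If in addition $\omega(u)/u$ is nonincreasing, then for every $k\in\{1,\dots,n\}$,*
$$
\mathbb E|\Delta|\le\frac C{\sqrt k}\Big\{a+\omega\Big(\frac{\sqrt k}n\Big)\Big\}\le\frac{2C}{\sqrt k}\,\omega\Big(\frac kn\Big),\tag{5}
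$$
*and one can take $C=46$.*

**Remark 1.** For $k<n/2$, the original statement has on its right-hand side the sum
$$
e^{-\frac{k\lambda^2}{64a^2}}+e^{-\frac{3k\lambda}{16a}}+e^{-\frac{n^2}{4k}[\omega^{-1}(b_1/2)]^2}+e^{-\frac{3n}8\omega^{-1}(b_1)}+e^{-\frac{\sqrt k\,\lambda}{8w_1}}+e^{-\frac{3k^{3/4}}4\sqrt{\frac\lambda{2w_1}}}.
$$
The four terms in (3) are at most the first, third, fourth and fifth terms of this sum, respectively. So (3) implies the original bound. The assertion for $\lambda>\omega(1)$ and the bounds (5) are those of the original statement.

### 2.2 A correction for large values of the mass parameter

For $k\ge n/2$, the bound printed in arXiv:1505.07602 is
$$
\frac{\mathbb P(|\Delta|\ge\lambda)}2\le e^{-\frac{2nm^2\lambda^2}{a^2}}+e^{-2n[\omega^{-1}(b_2)]^2}+e^{-\frac{k\lambda}{\sqrt n\,w_2}}.\tag{6}
$$
Its last two terms are those of (4), but its first exponent is four times larger. The original proof bounds $|\Delta|$ by a sum of two terms, and in this case it inserts the tail of the first one at level $\lambda$ instead of $\lambda/2$. Using $\lambda/2$ gives exactly the first term of (4). The printed bound cannot be recovered by another argument.

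**Proposition 1.** *Let $P$ be the law on $\mathbb R$ of $(\xi-2/5)\vee0$, where $\xi$ is uniform on $[0,1]$. Take $x=0$, $r=1$, $\omega(u)=u$, $n=2k$ and $\lambda=1/98$. Then (2) holds, and (6) fails for all large $k$.*

**Remark 2.** The constant $2$ in the first exponent of (6) can be kept if $a$ is enlarged. Inequality (9) below and Lemma 2 give, for all $k$ and all $b>0$,
$$
\frac{\mathbb P(|\Delta|\ge\lambda)}2\le e^{-\frac{2nm^2\lambda^2}{(a+b)^2}}\vee e^{-2n[\omega^{-1}(b)]^2}.
$$

## 3 Conclusion

Inequality (1) separates the two sources of the rate of convergence. The sample enters only through $\varepsilon$, which is of order $\sqrt k/n$ whatever $P$ may be. The geometry enters only through the increment of $Q$ over $[0,m+\varepsilon]$. The modulus of continuity is needed just once, to compare $Q(m+\varepsilon)$ with $Q(m)$.

## Appendix A. Proofs

### A.1 A preliminary inequality for the DTM

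Let $\xi_1,\dots,\xi_n$ be independent and uniform on $(0,1)$, with empirical distribution function $\mathbb G_n$ and order statistics $\xi_{(j)}$. For $0<u\le1$, let $\mathbb G_n^{-1}(u)=\xi_{(\lceil nu\rceil)}$. Thus $\mathbb G_n^{-1}(u)\le t$ if and only if $\mathbb G_n(t)\ge u$.

The variables $Q(\xi_i)$ have the same joint law as the $\|x-X_i\|^r$, and $Q$ is nondecreasing. We may therefore assume that
$$
\Delta=\frac1m\int_0^m\big[Q(\mathbb G_n^{-1}(u))-Q(u)\big]\,du .
$$
Define
$$
\varepsilon:=\sup_{0<u\le m}|\mathbb G_n^{-1}(u)-u|\in[0,1).
$$

**Lemma 1.** *We have*
$$
|\Delta|\le\frac{\varepsilon\wedge m}m\big[Q(m+\varepsilon)-Q(0)\big]\le\frac{\varepsilon\wedge m}m\big[a+\omega(\varepsilon)\big].
$$

*Proof.* For every real $h$,
$$
I(h):=\int_0^m[Q(u+h)-Q(u)]\,du=\int_0^h[Q(u+m)-Q(u)]\,du,\tag{7}
$$
because both integrals equal $\int_0^{m+h}Q-\int_0^mQ-\int_0^hQ$. Since $Q$ is nondecreasing,
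$$
I(-\varepsilon)\le m\Delta\le I(\varepsilon).
$$
For $h=\pm\varepsilon$, both integrands in (7) are at most $Q(m+\varepsilon)-Q(0)$ in absolute value. The two intervals of integration have lengths $m$ and $\varepsilon$, which gives the first inequality. The second follows from (2). ∎

The next lemma is proved in Appendix B.

**Lemma 2.** *For every $h\ge0$,*
$$
\frac{\mathbb P(\varepsilon\ge h)}2\le\exp\Big(-\frac{nh^2}{2m+4h/3}\Big)\wedge\exp(-2nh^2).\tag{8}
$$

### A.2 Proof of Theorem 1

**Deviation bounds.** By Lemma 1, $|\Delta|\le Q(1)-Q(0)\le\omega(1)$. This settles the case $\lambda>\omega(1)$.

Let $b>0$ and put
$$
\eta=\frac\lambda{a+b}\ge\frac\lambda{2a}\wedge\frac\lambda{2b}.
$$
Suppose that $|\Delta|\ge\lambda$. If $\omega(\varepsilon)>b$, then $\varepsilon\ge\omega^{-1}(b)$. Otherwise Lemma 1 gives $\varepsilon\wedge m\ge m\eta$, that is, $\eta\le1$ and $\varepsilon\ge m\eta$. Events of the form $\{\varepsilon\ge h\}$ are nested, so
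$$
\mathbb P(|\Delta|\ge\lambda)\le\mathbb P\big(\varepsilon\ge\omega^{-1}(b)\big)\ \vee\ \mathbf 1_{\eta\le1}\,\mathbb P(\varepsilon\ge m\eta).\tag{9}
$$

To obtain (3), take $b=b_1$ and use the first bound in (8). At $h=\omega^{-1}(b_1)$, we use
$$
\frac{nh^2}{2m+4h/3}\ge\frac{n^2h^2}{4k}\wedge\frac{3nh}8 .
$$
At $h=m\eta$ with $\eta\le1$, we use
$$
\frac{nh^2}{2m+4h/3}\ge\frac{k\eta^2}4\ge\frac{k\lambda^2}{16a^2}\wedge\frac{k\lambda^2}{16b_1^2}=\frac{k\lambda^2}{16a^2}\wedge\frac{\sqrt k\,\lambda}{8w_1}.
$$

To obtain (4), take $b=b_2$ and use the second bound in (8), together with
$$
2n(m\eta)^2\ge\frac{nm^2\lambda^2}{2a^2}\wedge\frac{nm^2\lambda^2}{2b_2^2}=\frac{nm^2\lambda^2}{2a^2}\wedge\frac{k\lambda}{\sqrt n\,w_2}.
$$

**Expectation bound.** Let $\delta=\sqrt k/n$ and $Z=1\vee(\varepsilon/\delta)$. Then $\varepsilon/m\le Z/\sqrt k$. Since $\omega$ is increasing and $\omega(u)/u$ is nonincreasing, we also have $\omega(\varepsilon)\le Z\,\omega(\delta)$. Lemma 1 now gives
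$$
|\Delta|\le\frac{Z^2}{\sqrt k}\,\{a+\omega(\delta)\}.
$$
For $z\ge1$, the first bound in (8) gives
$$
\mathbb P(Z>z)\le2\exp\Big(-\frac{z^2}{2+4z/(3\sqrt k)}\Big)\le2e^{-3z/10}.
$$
Hence $\mathbb EZ^2\le1+\int_0^\infty4z\,e^{-3z/10}\,dz<46$, which proves the first inequality in (5). The second holds because $a\le\omega(m)$ and $\delta\le m$. ∎

### A.3 Proof of Proposition 1

Here $Q(u)=(u-2/5)\vee0$ on $[0,1]$, so (2) holds. We have $m=1/2$, $a=1/10$, $b_2=\sqrt\lambda/2$ and $d_{P,m,1}(0)=1/100$. Inequality (6) would give
$$
\mathbb P(|\Delta|\ge\lambda)\le2e^{-100k\lambda^2}+4e^{-k\lambda}\le6e^{-k/98}.
$$

Let $E$ be the event that exactly $k$ of the $\xi_i$ lie in $[0,11/20]$. Since $\binom{2k}k\ge4^k/(2k+1)$,
$$
\mathbb P(E)=\binom{2k}k\Big(\frac{99}{400}\Big)^k\ge\frac{(99/100)^k}{2k+1}\ge\frac{e^{-k/99}}{2k+1}.
$$
Given $E$, the $k$ smallest $\xi_i$ are distributed as an ordered i.i.d. uniform sample from $[0,11/20]$. By the weak law of large numbers, $\Delta$ converges in conditional probability to
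$$
\frac{20}{11}\int_0^{11/20}Q(u)\,du-\frac1{100}=\frac{23}{2200}>\frac1{98}.
$$
For large $k$ we thus have $\mathbb P(\Delta\ge\lambda)\ge e^{-k/99}/(4k+2)$, which eventually exceeds $6e^{-k/98}$. ∎

## Appendix B. Uniform empirical and quantile processes

### B.1 A reverse martingale

For $c>-1$, define the positive process
$$
M_t=(1+c/t)^{n\mathbb G_n(t)},\qquad 0\vee(-c)<t\le1 .
$$
For $c\ge0$ it is, up to normalization, the process of Reeve (2024, Lemma 1). Let $s<t$. Given $(\mathbb G_n(t'))_{t'\ge t}$, the count $n\mathbb G_n(s)$ is binomial with parameters $n\mathbb G_n(t)$ and $s/t$. The conditional expectation of $M_s$ is therefore
$$
\Big[1-\frac st+\frac st\Big(1+\frac cs\Big)\Big]^{n\mathbb G_n(t)}=M_t .
$$
So $M$ is a martingale as $t$ decreases, started at the constant $M_1=(1+c)^n$.

Doob's maximal inequality states that a nonnegative martingale of mean $\mu$ reaches a level $\ell>0$ with probability at most $\mu/\ell$. Applying it on finite grids and using the right-continuity of $M$, we get
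$$
\mathbb P\Big(\sup_t\,\log(M_t/M_1)\ge y\Big)\le e^{-y},\qquad y>0.\tag{10}
$$

### B.2 Proof of Lemma 2

The right-hand side of (8) is continuous in $h$ and $\varepsilon<1$, so it suffices to bound $\mathbb P(\varepsilon>h)$ for $0<h<1$. If $\varepsilon>h$, then one of the following occurs for some $u\in(0,m]$.

- $\mathbb G_n^{-1}(u)<u-h$. Put $c=h$ and $t=u-c$. Then $0<t<u$ and $\mathbb G_n(t)\ge u$.
- $\mathbb G_n^{-1}(u)>u+h$. Put $c=-h$ and $t=u-c$. Then $u\vee h<t<1$ and $\mathbb G_n(t)<u$.

In both cases $M_t=(u/t)^{n\mathbb G_n(t)}\ge(u/t)^{nu}$. As $M_1\le e^{nc}$, it follows that
$$
\frac1n\log\frac{M_t}{M_1}\ \ge\ u\log\frac u{u-c}-c\ =\ \frac{c^2}2\int_0^1\frac{2v\,dv}{u-cv}\ \ge\ \frac{c^2}{2(u-2c/3)}\ \ge\ \frac{h^2}{2m+4h/3}.
$$
The middle inequality is Jensen's inequality for the density $2v$ on $[0,1]$, whose mean is $2/3$. Applying (10) with $c=h$ and with $c=-h$ gives the first bound in (8).

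In both cases we also have $|\mathbb G_n(t)-t|\ge h$. The second bound in (8) therefore follows from the inequality of Dvoretzky, Kiefer and Wolfowitz (1956), with the constant of Massart (1990):
$$
\mathbb P\Big(\sup_{0\le t\le1}|\mathbb G_n(t)-t|\ge h\Big)\le2e^{-2nh^2},\qquad h>0.\tag{11}
$$
This proves the lemma. ∎

### B.3 The Dvoretzky–Kiefer–Wolfowitz inequality

In Theorem 1, inequality (11) is needed only for (4), where the original proof also uses it. Reeve (2024) showed that it follows from (10). For completeness, we do this with an explicit value of $c$.

The function $g(\theta)=\theta/(e^\theta-1)$ has negative derivative on $(0,\infty)$. It is convex there, since
$$
g''(\theta)=\frac{e^\theta\,[(\theta-2)e^\theta+\theta+2]}{(e^\theta-1)^3}=\frac{e^\theta}{(e^\theta-1)^3}\sum_{j\ge3}\frac{(j-2)\,\theta^j}{j!}>0 .
$$
Take $c=-h/g'(4h)>0$, so that $\theta\mapsto h\theta+cg(\theta)$ is minimal at $\theta=4h$. Put $p=c/(e^{4h}-1)$. If $\mathbb G_n(t)\ge t+h$ for some $t$, then $t>0$, and with $\theta=\log(1+c/t)$ we have
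$$
\frac1n\log M_t\ge(t+h)\theta=h\theta+cg(\theta)\ge4h^2+4hp .
$$
On the other hand, $\log(1+p(e^s-1))\le ps+s^2/8$ for all $s,p\ge0$. For $p\le1$ this is the lemma of Hoeffding (1963) for a Bernoulli variable. For $p>1$ it follows from Bernoulli's inequality $1+p(e^s-1)\le e^{ps}$. Taking $s=4h$ gives
$$
\frac1n\log M_1=\log(1+c)\le4hp+2h^2 .
$$
Thus $\log(M_t/M_1)\ge2nh^2$. The supremum of $\mathbb G_n(t)-t$ is attained, so by (10) it is at least $h$ with probability at most $e^{-2nh^2}$. Replacing each $\xi_i$ by $1-\xi_i$ shows that the supremum of $t-\mathbb G_n(t)$ has the same law, and (11) follows. ∎
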